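\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fn}{\hat{\mathfrak{n}}^-}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\bs}{\backslash}
\newcommand{\detp}{{\det}^{+}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}

\title{A short proof of Li's formula for a Bump--Friedberg type period of Eisenstein series}
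\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of S.~Li on a period over $\mathrm{SL}_{n+1}\times\mathrm{GL}_n\subset\mathrm{GL}_{2n+1}$. The theorem says that for regular cuspidal data the period has a continuous extension to functions of uniform moderate growth, and it expresses the value on an Eisenstein series through $L$-values and local zeta integrals. We exhibit the extension as a sum of two absolutely convergent Whittaker integrals. The proof rests on one estimate on a torus, one vanishing lemma and one induction along mirabolic subgroups. It does not use the Phragm\'en--Lindel\"of principle.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Relative Langlands duality and sums of $L$-values}

Periods of automorphic forms often compute special values of $L$-functions, and the duality of Ben-Zvi, Sakellaridis and Venkatesh \cite{BSV} predicts which values occur. In the polarized case it pairs a spherical $G$-variety $X$ with a spherical $\check G$-variety $\check X$. The $X$-period of a tempered form should then be a sum over the fixed points of its $L$-parameter on $\check X$, each point contributing an $L$-value of its tangent space. A formulation over number fields is given in \cite{MWZ}.

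Lu and Xi \cite{LX} proved such formulas, with several fixed points, when $\check X$ is the quotient of a general linear group by a maximal Levi subgroup. Li \cite{Li} then obtained one for a period related to the Bump--Friedberg integral \cite{BF}. Our purpose is to give a simpler proof of Li's theorem under the same hypotheses.

\subsection{A Bump--Friedberg type period on $\mathrm{GL}_{2n+1}$}

Let $F$ be a number field with ad\`ele ring $\A$, and write $G_r=\mathrm{GL}_r$ and $S_r=\mathrm{SL}_r$. Fix $n\geq1$ and put $m=2n+1$ and $G=G_m$. The involution
\[
\varepsilon=\diag(\varepsilon_1,\dots,\varepsilon_m)=\diag(1,1,-1,1,-1,\dots,1,-1)
\]
has centralizer $G_{n+1}\times G_n$. We write its elements as $\iota'(x,y)$, where $x$ occupies the rows and columns $1,2,4,\dots,2n$ and $y$ occupies the others. Let $H=\iota'(S_{n+1}\times G_n)$. For $\Phi\in\cS(\A^n)$, the period in question is
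\[
\cP(f,\Phi)=\int_{[S_{n+1}]\times[G_n]}f(\iota'(x,y))\Theta(y,\Phi)\rd x\rd y,
\qquad \Theta(y,\Phi)=|\det y|^{1/2}\sum_{\xi\in F^n}\Phi(\xi y).
\]
It converges absolutely for $f$ in the Schwartz space $\cS([G])$, but it may diverge for an Eisenstein series. An Eisenstein series with cuspidal datum $\chi$ lies in the $\chi$-part $\cT_\chi([G])$ of the space of functions of uniform moderate growth, and $\cS_\chi([G])$ is dense there. One can therefore try to define its period by continuity, as Beuzart-Plessis, Chaudouard and Zydor did for the Rankin--Selberg period \cite[\S7]{BCZ}.

\subsection{Main result}\label{ss:main}

Let $P\subset G$ be a standard parabolic subgroup with Levi factor $\prod_{j=1}^lG_{n_j}$, and let $\pi=\pi_1\boxtimes\dots\boxtimes\pi_l$ be a unitary cuspidal representation of this Levi factor. Put $J_1(\pi)=\{i\mid n_i=1\}$. For $i\in J_1(\pi)$, let $\eta_i=\pi_i$ and $\Pi_i=\boxplus_{j\neq i}\pi_j$. Put also
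\[
L(s,\pi,\fn)=\prod_{j<k}L(s,\pi_j\times\pi_k^\vee).
\]

\begin{thm}[Li; Theorems \ref{thm:G} and \ref{thm:main}, rough form]
Suppose that the cuspidal datum $\chi$ of $\pi$ is regular (Definition \ref{def:reg}). Then $\cP(\cdot,\Phi)$ extends continuously from $\cS_\chi([G])$ to a functional $\cP^*(\cdot,\Phi)$ on $\cT_\chi([G])$. For $\varphi\in\mathrm{Ind}_{P(\A)}^{G(\A)}\pi$ and a large finite set $S$ of places,
\begin{multline*}
\cP^*(E(\varphi),\Phi)=(\Delta^{S,*}_{G_n\times G_n})^{-1}L(1,\pi,\fn)^{-1}\\
\times\sum_{i\in J_1(\pi)}\mathcal C_{i,S}\,L^S(1,\Pi_i^\vee\otimes\eta_i)L^S(1,\Pi_i\otimes\eta_i^{-1})L^S(\tfrac12,\Pi_i,\wedge^2\otimes\eta_i^{-1}),
\end{multline*}
where $\Delta^{S,*}_{G_n\times G_n}$ is a measure constant and $\mathcal C_{i,S}$ is a normalized zeta integral at the places in $S$.
\end{thm}

\begin{rmk}
As in \cite{Li}, the right side is interpreted by analytic continuation, and it is read as zero if $L(s,\pi,\fn)$ has a pole at $s=1$. Assuming the global Langlands correspondence, Li matches its terms with the fixed points on a candidate dual variety \cite[\S5.5]{Li}. The theorem itself is unconditional.
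\end{rmk}

\subsection{Ideas of the proof and organization of the article}

The proof in \cite{Li} studies three periods in turn, on $G_{2n}$, on $M=G_1\times G_{2n}$ and on $G$. Each requires two vanishing lemmas and the absolute convergence of a chain of $2n$ intermediate zeta integrals. The analytic continuation comes from two vector-valued Phragm\'en--Lindel\"of results of \cite{BCZ} and from Hartogs' theorem. We make three changes.

First, we unfold against a compactly supported function of $(|\det x|,|\det y|)$ in place of a character. The resulting Whittaker integrals on $M$ converge for every function of uniform moderate growth, so their functional equation extends by density alone. Cutting the zeta integral at $|\det x\det y|=1$, as in Riemann's continuation of $\zeta(s)$, then continues it in both variables at once. This gives the closed formula \eqref{eq:Pstar} for $\cP^*$.

Second, we arrange the unfolding as an induction whose hypothesis is applied to an \emph{inner} integral. The intermediate zeta integrals never appear. A single Fourier expansion has to be justified, with no uniformity in the outer variable, and Siegel's mean value formula does this.

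Third, we treat $G$ and $M$ by the same argument and omit the period on $G_{2n}$. Every degenerate term is a period attached to an involution whose $+1$-eigenspace is the larger one, and one lemma shows that all such periods vanish.

We keep Li's regularity condition and his outline: unfold, pass to the constant term along the parabolic subgroup with Levi factor $M$, and apply Poisson summation. This outline goes back to \cite{BCZ,LX}. The twist by $|\det|$ in \S\ref{ss:conv}, the passage from $\mathrm{SL}$ to $\mathrm{GL}$ in Lemma \ref{lem:vanish}, and the computation in Section \ref{s:Eis} also follow \cite{Li}. The orbit argument in Lemma \ref{lem:vanish} is a direct version of a standard method \cite{JLR,Mat}, which Li uses through Matringe's classification of double cosets. No result of \cite{Li} is assumed. The automorphic results that we quote are general facts on cuspidal data and Eisenstein series, and the theorem of Friedberg and Jacquet on cusp forms. They are stated as Facts \ref{f:dense}--\ref{f:Eis}, and the proof in \cite{Li} relies on them too.

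Section \ref{s:prelim} contains the preliminaries, Section \ref{s:period} constructs $\cP^*$, and Section \ref{s:Eis} evaluates it.

\section{Notation and preliminaries}\label{s:prelim}

\subsection{General notation}

Fix a nontrivial character $\psi$ of $F\bs\A$. We write $|g|=|\det g|$, $N_r$ for the upper unitriangular subgroup of $G_r$, and $e_r$ for the row vector $(0,\dots,0,1)$ of length $r$. For $r\leq m$, we place $G_r$ in the upper left corner of $G$. Right translation is denoted by $R$.

For a connected linear group $B$ over $F$, let $B(\A)^1$ be the common kernel of the absolute values of its rational characters. Put $[B]=B(F)\bs B(\A)$ and $[B]^1=B(F)\bs B(\A)^1$. The group $B(\A)^1$ is unimodular, and $[B]^1$ has finite volume. We use Tamagawa measures, so $[B]$ has volume one if $B$ is unipotent.

For $z\in\A^r$ put $\|z\|=\prod_v\max(1,|z_1|_v,\dots,|z_r|_v)$. We have $\|ab\|\leq\|a\|\|b\|$ for $a,b\in\A$, and $\|zc\|\asymp\|z\|$ for $c$ in a compact subset of $G_r(\A)$. Moreover,
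\begin{align}
\int_{\A^\times}\|a\|^{-A}|a|^\sigma\rd^\times a&<\infty\qquad(1<\sigma<A-1),\label{eq:tate}\\
\int_{[S_r]}\sum_{\xi\in F^r}\|\xi b\|^{-A}\rd b&<\infty\qquad(A>r+1).\label{eq:siegel}
\end{align}
Indeed, \eqref{eq:tate} and $\int_{\A^r}\|z\|^{-A}\rd z$ are convergent Euler products in these ranges. For $r\geq2$, the latter integral equals the contribution of the $\xi\neq0$ to \eqref{eq:siegel}, by Siegel's mean value formula \cite[Ch.~III]{Weil}. For $r=1$ it dominates the sum up to a constant, because $F\bs\A$ is compact.

\subsection{Preliminaries}

In this subsection $L$ is a standard Levi subgroup of a general linear group, $K_L$ is its standard maximal compact subgroup, and $P=M_PN_P$ denotes a standard parabolic subgroup of $L$.

\subsubsection{Spaces of functions}

For $g\in L(\A)$ put
\[
\|g\|_L=\inf_{g'\in L(F)g}\prod_v\max_{i,j}\big(|g'_{ij}|_v,|(g'^{-1})_{ij}|_v\big).
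\]
Let $\cT_d([L])$ be the space of smooth functions $f$ on $[L]$ with $|R(X)f(g)|\ll_X\|g\|_L^d$ for all $X$ in the enveloping algebra of $L(F_\infty)$. Then $\cT([L])=\bigcup_d\cT_d([L])$ and $\cS([L])=\bigcap_d\cT_d([L])$, with their usual topologies \cite[\S2.5]{BCZ}. A linear form on $\cT([L])$ is continuous if it is continuous on $\cT_d([L])$ for every $d\geq0$.

Let $\ell:N_P\to\mathbb G_a$ be a homomorphism defined over $F$, and put $f_\ell(g)=\int_{[N_P]}f(ug)\psi(-\ell(u))\rd u$. For $\ell=0$ this is the constant term $f_P$. For $a\in M_P(\A)$, we regard $\ell^a(u)=\ell(aua^{-1})$ as an ad\`elic vector. The next estimate is standard (cf.\ \cite[\S2.6]{BCZ}).

\begin{lemma}\label{lem:decay}
Let $d,A\geq0$. For $f\in\cT_d([L])$, $a\in M_P(\A)$ and $\kappa\in K_L$,
\[
|f_\ell(a\kappa)|\ll\|a\|_{M_P}^d\|\ell^a\|^{-A},
\]
and the implied constant is a continuous seminorm of $f$.
\end{lemma}

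\begin{proof}
Replacing $f$ by $R(\kappa)f$, we may take $\kappa=1$. For $u\in N_P(\A)$ we have $f_\ell(au)=\psi(\ell^a(u))f_\ell(a)$. Let $u$ run over an open compact subgroup fixing $f$. It follows that $f_\ell(a)=0$ unless the finite part of $\ell^a$ lies in a fixed compact set. Differentiating in $u_\infty$, we find for each polynomial $p$ an $X$ such that $p(\ell^a_\infty)f_\ell(a)=(R(X)f)_\ell(a)$. The right side is $O(\|a\|_{M_P}^d)$, since $[N_P]$ is compact.
\end{proof}

\subsubsection{Cuspidal data}

A cuspidal datum of $L$ is a pair $(M_P,\sigma)$, with $\sigma$ a cuspidal representation of $M_P(\A)$, taken up to conjugacy and up to twists by characters of $M_P(\A)/M_P(\A)^1$. We say that it \emph{occurs} in $f\in\cT([L])$ if
\[
\int_{[M_P]^1}f_P(ag)\overline{\phi(a)}\rd a\neq0
\]
for some representative $(M_P,\sigma)$, some $\phi\in\sigma$ and some $g\in L(\A)$. For a set $\fX$ of data, $\cT_\fX([L])$ is the space of $f$ in which only data from $\fX$ occur, and $\cS_\fX=\cS\cap\cT_\fX$. Both spaces are stable under right translation.

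A pseudo-Eisenstein series with datum $(M_P,\sigma)$ is a sum $\sum_{\gamma\in P(F)\bs L(F)}\phi(\gamma g)$. Here $\phi$ is a Schwartz function on $N_P(\A)M_P(F)\bs L(\A)$, each right translate of which agrees on $[M_P]^1$ with a form in $\sigma$. The sum of the absolute values of the terms is bounded in $g$. For the following facts, see \cite[\S\S I.3, II.1]{MW} and \cite[\S\S2.5, 2.9]{BCZ}, in particular Theorem 2.9.4.1 of the latter. They are also collected in \cite[\S\S2.3, 2.5]{LX}.

\begin{fact}\label{f:dense}
Some datum occurs in every nonzero $f\in\cT([L])$. The pseudo-Eisenstein series with data in $\fX$ span a dense subspace of $\cS_\fX([L])$, and $\cS_\fX([L])$ is dense in $\cT_\fX([L])$.
\end{fact}

\begin{fact}\label{f:const}
The map $f\mapsto f_P|_{[M_P]}$ is continuous from $\cT([L])$ to $\cT([M_P])$. If $f\in\cS([L])$ and $\rho\in C_c^\infty(M_P(\A)/M_P(\A)^1)$, then $\rho f_P\in\cS([M_P])$.
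\end{fact}

Since constant terms are adjoint to pseudo-Eisenstein series, Fact \ref{f:dense} shows that $\cT_\fX$ is the orthogonal complement of $\cS_{\fX^c}$. This is the definition used in \cite{BCZ,Li}.

\subsubsection{Regular cuspidal data}

For cuspidal representations of general linear groups, write $\sigma\sim\sigma'$ if $\sigma'\simeq\sigma\otimes|\det|^s$ for some $s\in\mathbb C$.

\begin{defn}\label{def:reg}
The datum of $\pi_1\boxtimes\dots\boxtimes\pi_l$, with $\pi_j$ cuspidal on $G_{n_j}$, is \emph{regular} if the following hold for every $i$ with $n_i=1$, where $\eta_i=\pi_i$:
\begin{itemize}
\item[(R1)] $\pi_j\not\sim\eta_i$ for $j\neq i$;
\item[(R2)] $\pi_k\not\sim\pi_j^\vee\otimes\eta_i$ whenever $i,j,k$ are distinct;
\item[(R3)] if $n_j$ is even and $S$ is large, then $L^S(s,\pi_j,\wedge^2\otimes\eta_i^{-1})$ has no pole.
\end{itemize}
We write $\cS_\reg([L])$ and $\cT_\reg([L])$ for the spaces attached to the set of all regular data.
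\end{defn}

These are the conditions of $\Delta_1^*$-regularity in \cite[\S5.1.4]{Li}. We state (R3) for the partial $L$-function, which has no pole if the complete one has none. Regularity passes to subfamilies of $(\pi_j)$ and to contragredients. In particular, $\cS_\reg$ and $\cT_\reg$ are stable under $f\mapsto\tilde f$, where $\tilde f(g)=f({}^tg^{-1})$.

\begin{lemma}\label{lem:descent}
Let $M_P=L'\times L''$ be a partition of the blocks of $M_P$, and let $f\in\cT_\reg([L])$. Then $f_P|_{[L']}\in\cT_\reg([L'])$. If $f$ is a Schwartz function, then $f_P$ agrees on $[L']^1$ with an element of $\cS_\reg([L'])$.
\end{lemma}

\begin{proof}
Suppose that $(M_{P'},\sigma')$ occurs in $f_P|_{[L']}$. For suitable $g\in L'(\A)$ and $\phi\in\sigma'$, the function
\[
g''\mapsto\int_{[M_{P'}]^1}\int_{[N_{P'}]}f_P(uagg'')\overline{\phi(a)}\rd u\rd a
\]
is then a nonzero element of $\cT([L''])$. Some $\sigma''$ occurs in it, so $\sigma'\boxtimes\sigma''$ occurs in $f$. Hence $\sigma'$ is regular. For the last assertion, apply Fact \ref{f:const} with $\rho(1)=1$. Multiplication by $\rho$ introduces no new data.
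\end{proof}

\subsubsection{Linear periods of cusp forms}

\begin{fact}[Friedberg--Jacquet]\label{f:FJ}
Let $\sigma$ be a cuspidal representation of $G_{p+q}(\A)$ with $p+q\geq2$, and let $\eta$ be a Hecke character. If
\[
\int_{[G_p]^1\times[G_q]^1}\phi(\diag(x,y))\eta^{-1}(\det x)\rd x\rd y\neq0
\]
for some $\phi\in\sigma$, then $p=q$ and $L^S(s,\sigma,\wedge^2\otimes\eta^{-1})$ has a pole for all large $S$.
\end{fact}

For $pq=0$, this says that cusp forms are orthogonal to characters. Otherwise it is \cite[Proposition 2.1 and Theorem 4.1]{FJ}; see also \cite{BF,JS90}. In \cite{FJ} the integral is taken modulo the center. To pass to that form, twist $\sigma$ and $\eta$ so that they are trivial on the positive real scalars, and apply Fourier inversion in $\log(|x|^q|y|^{-p})$.

\section{Continuous extension of the period}\label{s:period}

\subsection{Statements of the main results}

\subsubsection{Notation}

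Let $Q=MN_Q$ be the standard parabolic subgroup of $G$ with $M=G_1\times G_{2n}$. For $x,y\in G_n$, let $\iota(x,y)\in G_{2n}$ have $x$ in the odd and $y$ in the even rows and columns. Then $H\cap M\cong G_n\times G_n$ consists of the elements
\[
\nu(x,y)=(\det x^{-1},\iota(x,y))=\iota'(\diag(\det x^{-1},x),y).
\]
In this section $L$ denotes either $G$ or $M$, and $H_L=H\cap L$. We write $h\in H_L$ as $\iota'(x,y)$ if $L=G$, and as $\nu(x,y)$ if $L=M$. For a function $\omega$ on $\mathbb R_{>0}^2$ we put $\omega(h)=\omega(|x|,|y|)$. We call $\omega$ a \emph{weight} if it is Borel, bounded and compactly supported.

Let $K^1$ be the standard maximal compact subgroup of $S_{n+1}(\A)$, viewed in $G(\A)$ through $\iota'$. We normalize its Haar measure by the Iwasawa formula
\begin{equation}\label{eq:iwasawa}
\int_{N_{n+1}(\A)\bs S_{n+1}(\A)}\Xi(x)\rd x=\int_{K^1}\int_{N_n(\A)\bs G_n(\A)}\Xi(\diag(\det x^{-1},x)\kappa)\,|x|^{n+1}\rd x\rd\kappa.
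\end{equation}
For $f\in\cT([G])$ define
\[
f^\natural(g)=\int_{K^1}f_Q(g\kappa)\rd\kappa,\qquad g\in M(\A).
\]
By Fact \ref{f:const} and Lemma \ref{lem:descent}, the map $f\mapsto f^\natural$ is continuous from $\cT([G])$ to $\cT([M])$ and sends $\cT_\reg([G])$ into $\cT_\reg([M])$.

\subsubsection{Zeta integrals}

Put $\psi'(u)=\psi(u_{2,3}+\dots+u_{m-1,m})$ for $u\in N_m(\A)$. This character is trivial on $(N_m\cap H)(\A)$, because $\varepsilon_j\neq\varepsilon_{j+1}$ for $j\geq2$. For $f\in\cT([L])$ let $V_f(g)=\int_{[N_m\cap L]}f(ug)\psi'(u)^{-1}\rd u$. Subject to absolute convergence, define
\begin{align*}
\cP_L(f,\Phi;\omega)&=\int_{[H_L]}f(h)\Theta(y,\Phi)\omega(h)\rd h,\\
Z_L(f,\Phi;\omega)&=\int_{(N_m\cap H_L)(\A)\bs H_L(\A)}V_f(h)\Phi(e_ny)|y|^{1/2}\omega(h)\rd h.
\end{align*}
For $s=(s_1,s_2)\in\mathbb C^2$, let $\omega_s(a,b)=a^{s_1}b^{s_2}$ and $\omega_s^+=\omega_s\mathbf 1_{\{ab\geq1\}}$. For $f\in\cT([M])$ we set
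\begin{equation}\label{eq:Zstar}
Z^*(f,\Phi,s)=Z_M(f,\Phi;\omega_s^+)+Z_M(\tilde f,\hat\Phi;\omega_{-s}^+),
\end{equation}
where $\hat\Phi$ is the Fourier transform of $\Phi$.

Finally, for $f\in\cT([G])$, Li's zeta integral $Z(f,\Phi,s)$ is obtained from $Z_G(f,\Phi;1)$ by inserting the factor $|x'|^{s_1}|y|^{s_2}$, where $x\in N_{n+1}(\A)\diag(\det x'^{-1},x')K^1$.

\subsubsection{Main results}

\begin{thm}\label{thm:M}
Let $\Phi\in\cS(\A^n)$ and $f\in\cT([M])$.
\begin{itemize}
\item[(1)] Both integrals in \eqref{eq:Zstar} converge absolutely for all $s\in\mathbb C^2$. They are entire in $s$ and continuous in $f$.
\item[(2)] If $f\in\cT_\reg([M])$, then $Z_M(f,\Phi;\omega_s)=Z^*(f,\Phi,s)$ whenever the left side converges absolutely. This is the case when $\re s_1$ and $\re s_2$ are large.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:G}
Let $\Phi\in\cS(\A^n)$, and let $\chi$ be a regular cuspidal datum of $G$.
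\begin{itemize}
\item[(1)] The restriction of $\cP(\cdot,\Phi)$ to $\cS_\chi([G])$ has a unique continuous extension to $\cT_\chi([G])$, namely
\begin{equation}\label{eq:Pstar}
\cP^*(f,\Phi)=Z^*(f^\natural,\Phi,(n+1,0)).
\end{equation}
\item[(2)] For $f\in\cT_\chi([G])$, the integral $Z(f,\Phi,s)$ converges absolutely when $\re s_1$ and $\re s_2$ are large. It extends to an entire function whose value at $s=0$ is $\cP^*(f,\Phi)$.
\end{itemize}
\end{thm}

Both theorems are proved in \S\ref{ss:proofs}.

\subsection{Absolute convergence of zeta integrals}\label{ss:conv}

\begin{lemma}\label{lem:conv}
Let $d\geq0$ and $\re s_1,\re s_2>n+2d$. For $f\in\cT_d([M])$, the integral $Z_M(f,\Phi;\omega_s)$ converges absolutely. The integral of the absolute value is a continuous seminorm of $f$.
\end{lemma}

\begin{proof}
We use the Iwasawa decomposition of $x$ and $y$. Let $t=\diag(t_1,\dots,t_m)$ be the torus part of $\nu(x,y)$, so that $t_1=(t_2t_4\cdots t_{2n})^{-1}$. Lemma \ref{lem:decay} gives rapid decay of $V_f$ in $\|t_j/t_{j+1}\|$ for $2\leq j<m$, and $\Phi$ decays rapidly in $\|t_m\|$. Each $t_j$ with $j\geq2$ is a product of $t_m$ and some of these ratios. Hence, for every $A$,
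\[
|V_f(\nu(x,y))\Phi(e_ny)|\ll\prod_{j=2}^m\|t_j\|^{-A}\max(|t_j|,|t_j|^{-1})^{2d},
\]
with a continuous seminorm of $f$ as the constant. The inverse modulus character is $\prod_{i=1}^n|t_{2i}t_{2i+1}|^{2i-n-1}$. We obtain a finite sum of products of integrals \eqref{eq:tate}. Their exponents are independent of $A$ and are at least $\min(\re s_1,\re s_2)+1-n-2d>1$.
\end{proof}

We record two consequences. A weight is bounded by a multiple of $|\omega_s|$ for any $s$, so $Z_M(\cdot,\Phi;\omega)$ is defined and continuous on all of $\cT([M])$ for every weight $\omega$.

Next let $f\in\cT_d([G])$. The functions $(R(\kappa)f)_Q|_{[M]}$, for $\kappa\in K^1$, form a bounded subset of $\cT_d([M])$. Since $\psi'$ is trivial on $N_Q(\A)$, formula \eqref{eq:iwasawa} gives
\begin{equation}\label{eq:GtoM}
Z(f,\Phi,s)=Z_M(f^\natural,\Phi;\omega_{(s_1+n+1,s_2)}).
\end{equation}
Both sides converge absolutely for $\re s_1>2d-1$ and $\re s_2>n+2d$. If $f\in\cS([G])$, apply this to $f|\det|^{-n-1}\in\cT_0([G])$ at $s=(0,n+1)$. As $|\det h|=|y|$ on $H(\A)$, we get
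\begin{equation}\label{eq:GtoM0}
Z_G(f,\Phi;1)=Z_M(f^\natural,\Phi;\omega_{(n+1,0)}),\qquad f\in\cS([G]),
\end{equation}
and again both sides converge absolutely.

\subsection{Unfolding}

\begin{prop}\label{prop:unfold}
Let $L\in\{G,M\}$. For $f\in\cS_\reg([L])$ and every weight $\omega$,
\[
\cP_L(f,\Phi;\omega)=Z_L(f,\Phi;\omega).
\]
\end{prop}

For $1\leq k\leq m$ put $L_k=L\cap G_k$ and $H_k=H\cap L_k$. Let $U_k$ be the group of matrices in $N_m\cap L$ that differ from the identity only in column $k$. The stabilizer of $e_k$ in $H_k$ is
\[
B_k=(U_k\cap H)\rtimes H_{k-1}\qquad(k\geq2).
\]
Define
\[
f_k(g)=\int_{[U_{k+1}\cdots U_m]}f(ug)\psi'(u)^{-1}\rd u.
\]
Thus $f_m=f$ and $f_1=V_f$, and $f_k$ is left invariant under $U_k(F)L_{k-1}(F)$. We need two lemmas.

\begin{lemma}\label{lem:vanish}
If $2\leq k\leq m$ and $f\in\cS_\reg([L_k])$, then $\int_{[H_k]^1}f(h)\rd h=0$.
\end{lemma}

\begin{proof}
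Let $\theta=\diag(\varepsilon_1,\dots,\varepsilon_k)$. The multiplicities $p$ and $q$ of its eigenvalues $1$ and $-1$ satisfy
\[
p>q,\qquad p\geq2.
\]
Let $C$ be the centralizer of $\theta$ in $L_k$, and let $\detp$ be the determinant on the $+1$-eigenspace. Then $H_k$ is the kernel of $\detp$ in $C$. By Fourier analysis on the compact group $[G_1]^1$, it suffices to prove that
\[
\int_{[C]^1}f(h)\eta^{-1}(\detp h)\rd h=0
\]
for every unitary Hecke character $\eta$. As $[C]^1$ has finite volume, Fact \ref{f:dense} allows us to take $f=\sum_{\gamma\in P(F)\bs L_k(F)}\phi(\gamma\,\cdot)$, a pseudo-Eisenstein series with regular datum $(M_P,\pi_1\boxtimes\dots\boxtimes\pi_l)$.

Suppose that the integral is nonzero. Then some double coset $P(F)\gamma C(F)$ makes a nonzero contribution. After replacing $\theta$ and $C$ by their conjugates under $\gamma$, and $\phi$ by $R(\gamma)\phi$, this contribution is an absolutely convergent integral over $(P\cap C)(F)\bs C(\A)^1$. By Fubini's theorem and a further right translation of $\phi$, we may assume that
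\begin{equation}\label{eq:orbit}
\int_{[P\cap C]^1}\phi(b)\eta^{-1}(\detp b)\rd b\neq0.
\end{equation}

\emph{The stabilizer.} The group $P$ is the stabilizer in $L_k$ of a flag $0=Y_0\subset\dots\subset Y_l$ of spaces of column vectors. For $i\leq j$, choose a complement $Y_{ij}$ of $(Y_{i-1}\cap\theta Y_j)+(Y_i\cap\theta Y_{j-1})$ in $Y_i\cap\theta Y_j$, stable under $\theta$ if $i=j$. Put $Y_{ji}=\theta Y_{ij}$. Then
\[
Y_a\cap\theta Y_b=\bigoplus_{i\leq a,\ j\leq b}Y_{ij}.
\]
If $L=M$, then $Y_{11}=Y_1$ is the first coordinate line, and we choose the other $Y_{ij}$ in the complementary coordinate hyperplane.

We have $P\cap\theta P\theta=U_0\rtimes M_0$, where $M_0=\prod\mathrm{GL}(Y_{ij})$ and $U_0$ is the unipotent radical. Both factors are normalized by $\theta$, so $P\cap C=(U_0\cap C)\rtimes(M_0\cap C)$. The image of $U_0$ in $M_P=P/N_P$ is the unipotent radical of a parabolic subgroup with Levi factor $M_0$. Its Lie algebra is $\bigoplus_{i,\,j'<j}\Hom(Y_{ij},Y_{ij'})$. The subgroup $U_0\cap C$ has the same image. Indeed, $X\in\Hom(Y_{ij},Y_{ij'})$ lifts to $X+\theta X\theta$, because $\theta X\theta\in\Hom(Y_{ji},Y_{j'i})$ lies in the Lie algebra of $N_P$. Since $\phi$ is cuspidal on $M_P$, the inner integral over $[U_0\cap C]$ in \eqref{eq:orbit} vanishes unless this image is trivial.

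Hence for each $j$ there is exactly one index $\tau(j)$ with $Y_{j\tau(j)}\neq0$, and $\tau$ is an involution. It follows that
\[
M_0\cap C=\prod_{j<\tau(j)}G_{n_j}\times\prod_{j=\tau(j)}(G_{p_j}\times G_{q_j}),
\qquad\sum_{j=\tau(j)}(p_j-q_j)=p-q.
\]
Here $G_{n_j}$ is embedded diagonally in the blocks $j$ and $\tau(j)$, and $p_j,q_j$ are the multiplicities of $1,-1$ for $\theta$ on $Y_{jj}$. The character $\detp$ is the determinant on the factors $G_{n_j}$ and $G_{p_j}$, and it is trivial on the factors $G_{q_j}$.

\emph{The contradiction.} By \eqref{eq:orbit} and the density of pure tensors in $\pi_1\boxtimes\dots\boxtimes\pi_l$, every factor of $M_0\cap C$ supports a nonzero period. The orthogonality of inequivalent cuspidal representations and Fact \ref{f:FJ} leave three possibilities for each $j$:
\begin{itemize}
\item[(a)] $\tau(j)\neq j$, and $\pi_{\tau(j)}\sim\pi_j^\vee\otimes\eta$;
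\item[(b)] $\tau(j)=j$, $p_j=q_j$, and $L^S(s,\pi_j,\wedge^2\otimes\eta^{-1})$ has a pole;
\item[(c)] $\tau(j)=j$ and $n_j=1$, with $\pi_j\sim\eta$ if $p_j=1$.
\end{itemize}
Since $p>q$, some index $i$ is of type (c) with $p_i=1$. So $\eta\sim\eta_i$. Now (R2) excludes (a), (R3) excludes (b), and (R1) shows that $i$ is the only index with $p_i=1$. Thus $p=1$, which is false.
\end{proof}

\begin{lemma}\label{lem:step}
Let $3\leq k\leq m$, let $f\in\cS_\reg([L])$, and let $\omega$ be a weight. Then
\[
\int_{[H_{k-1}]}\int_{[U_k\cap H]}f_k(uh)\omega(h)\rd u\rd h=\int_{B_{k-1}(F)\bs H_{k-1}(\A)}f_{k-1}(h)\omega(h)\rd h,
\]
and both sides converge absolutely.
\end{lemma}

\begin{proof}
Let $I$ be the set of $j<k$ with $\varepsilon_j\neq\varepsilon_k$, omitting $j=1$ if $L=M$. It contains $k-1$. The characters of $[U_k]$ trivial on $[U_k\cap H]$ are $u\mapsto\psi(\sum_{j\in I}\xi_ju_{jk})$ with $\xi\in F^I$. The group $H_{k-1}(F)$ acts on $F^I$ through the full general linear group, unless $1\in I$. In that case it acts through the special linear group, and $|I|\geq2$ because $2\in I$. So it is always transitive on the nonzero vectors, and Fourier expansion gives
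\begin{equation}\label{eq:fourier}
\int_{[U_k\cap H]}f_k(uh)\rd u=\int_{[U_k]}f_k(uh)\rd u+\sum_{\gamma\in B_{k-1}(F)\bs H_{k-1}(F)}f_{k-1}(\gamma h).
\end{equation}

We may integrate \eqref{eq:fourier} term by term against $\omega$ over $[H_{k-1}]$. To see this, write the derived group of $H_{k-1}$ as $S_r\times S_{r'}$ with $r=|I|$. The support of $\omega$ lies in $[S_r\times S_{r'}]\Omega$ for a compact set $\Omega$, so it has finite volume. The two integrals in \eqref{eq:fourier} are bounded in $h$. By Lemma \ref{lem:decay} with $d=0$,
\[
\sum_\gamma|f_{k-1}(\gamma h)|\ll\sum_{\xi\in F^I}\|\xi h\|^{-A},
\]
which is integrable against $|\omega|$ by \eqref{eq:siegel}.

It remains to show that the integral over $[U_k]$ contributes zero. Let $P\subset L$ be the standard parabolic subgroup with Levi factor $L_{k-1}\times G_{m-k+1}$, and view $N_{m-k+1}$ in the second factor. For $h_0\in H_{k-1}(\A)^1$,
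\[
\int_{[U_k]}f_k(uh_0h)\rd u=\int_{[N_{m-k+1}]}(R(uh)f)_P(h_0)\,\psi'(u)^{-1}\rd u.
\]
By Lemmas \ref{lem:descent} and \ref{lem:vanish}, the integral of this function over $h_0\in[H_{k-1}]^1$ is zero. Since $\omega(h_0h)=\omega(h)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unfold}]
We prove by induction on $k\geq2$ that
\begin{equation}\label{eq:induction}
\int_{B_k(F)\bs H_k(\A)}f_k(h)\Psi(e_kh)\omega(h)\rd h=\int_{(N_k\cap H_k)(\A)\bs H_k(\A)}V_f(h)\Psi(e_kh)\omega(h)\rd h
\end{equation}
for all $f\in\cS_\reg([L])$, weights $\omega$ and bounded Borel functions $\Psi$ on $\A^k$ \emph{for which both sides converge absolutely}. For $k=2$ this is immediate, as $B_2=N_2\cap H_2=U_2$ and $V_f(g)=\int_{[U_2]}f_2(ug)\rd u$.

Let $k\geq3$. On both sides, integrate first along $B_k(\A)$, with outer variable $g\in B_k(\A)\bs H_k(\A)$. The left Haar measure of $B_k(\A)$ in the coordinates $uh$ is $\delta(h)^{-1}\rd u\rd h$, where $\delta(h)$ is a product of powers of $|x|$ and $|y|$. So $\omega_g(h)=\omega(hg)\delta(h)^{-1}$ is again a weight. Apart from the common factor $\Psi(e_kg)$, the two inner integrals are
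\[
\int_{[H_{k-1}]}\int_{[U_k\cap H]}f_k(uhg)\omega_g(h)\rd u\rd h
\quad\text{and}\quad
\int_{(N_{k-1}\cap H_{k-1})(\A)\bs H_{k-1}(\A)}V_f(hg)\omega_g(h)\rd h.
\]
By Lemma \ref{lem:step}, the first equals the left side of \eqref{eq:induction} for $k-1$, $R(g)f$, $\omega_g$ and $\Psi=1$, and that side converges absolutely. The second is the corresponding right side. It converges absolutely for almost every $g$ with $\Psi(e_kg)\neq0$, by Fubini's theorem. For these $g$ the two agree by induction, and \eqref{eq:induction} follows.

Now expand $\Theta$ in $\cP_L(f,\Phi;\omega)$. Termwise integration is allowed by \eqref{eq:siegel}. The term $\xi=0$ vanishes by Lemma \ref{lem:vanish} with $k=m$, applied to the right translates of $f$. The other terms give the left side of \eqref{eq:induction} for $k=m$, with $\Psi(e_mh)=\Phi(e_ny)$ and the weight $|y|^{1/2}\omega$. The right side is then $Z_L(f,\Phi;\omega)$, which converges absolutely by \S\ref{ss:conv}.
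\end{proof}

\subsection{Proofs of Theorems \ref{thm:M} and \ref{thm:G}}\label{ss:proofs}

\begin{proof}[Proof of Theorem \ref{thm:M}]
(1) The map $f\mapsto\tilde f$ is continuous on $\cT_d([M])$. If $|\re s_1|,|\re s_2|\leq c$, then for all $\sigma\geq0$
\[
|\omega^+_{\pm s}(a,b)|\leq(a^c+a^{-c})(b^c+b^{-c})(ab)^\sigma.
\]
Take $\sigma>c+n+2d$. Lemma \ref{lem:conv} gives integrable majorants that do not depend on $s$, and their integrals are continuous seminorms of $f$. This proves (1).

(2) Put $\check\omega(a,b)=\omega(a^{-1},b^{-1})$. Poisson summation gives $\Theta(y,\Phi)=\Theta({}^ty^{-1},\hat\Phi)$. For $f\in\cS_\reg([M])$ and a weight $\omega$, the substitution $h\mapsto{}^th^{-1}$ therefore yields $\cP_M(f,\Phi;\omega)=\cP_M(\tilde f,\hat\Phi;\check\omega)$. By Proposition \ref{prop:unfold},
\begin{equation}\label{eq:FE}
Z_M(f,\Phi;\omega)=Z_M(\tilde f,\hat\Phi;\check\omega).
\end{equation}
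Both sides are continuous on $\cT([M])$, so \eqref{eq:FE} holds for all $f\in\cT_\reg([M])$ by Fact \ref{f:dense}.

Suppose that $Z_M(f,\Phi;\omega_s)$ converges absolutely. Apply \eqref{eq:FE} to the restrictions of $\omega_s-\omega_s^+$ to the squares $[j^{-1},j]^2$, and let $j\to\infty$. Dominated convergence applies on the left by assumption and on the right by (1). The locus $|x||y|=1$ has measure zero, so we obtain
\[
Z_M(f,\Phi;\omega_s)-Z_M(f,\Phi;\omega_s^+)=Z_M(\tilde f,\hat\Phi;\omega_{-s}^+).
\]
This is the required identity. The last assertion of (2) is Lemma \ref{lem:conv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:G}]
Let $f\in\cS_\chi([G])$. Both $\cP(f,\Phi)$ and $Z_G(f,\Phi;1)$ converge absolutely, so we may let $\omega$ increase to $1$ in Proposition \ref{prop:unfold}. Together with \eqref{eq:GtoM0} and Theorem \ref{thm:M}(2), this gives
\[
\cP(f,\Phi)=Z_G(f,\Phi;1)=Z_M(f^\natural,\Phi;\omega_{(n+1,0)})=Z^*(f^\natural,\Phi,(n+1,0)).
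\]
The last expression is continuous on all of $\cT([G])$ by Theorem \ref{thm:M}(1). The extension to $\cT_\chi([G])$ is unique by Fact \ref{f:dense}. This proves (1).

For $f\in\cT_\chi([G])$, formula \eqref{eq:GtoM} and Theorem \ref{thm:M} show that $Z^*(f^\natural,\Phi,(s_1+n+1,s_2))$ is an entire continuation of $Z(f,\Phi,s)$. This proves (2).
\end{proof}

\section{Evaluation on regular Eisenstein series}\label{s:Eis}

\subsection{Statement of the main result}

Let $P$, $\pi$, $J_1(\pi)$, $\eta_i$ and $\Pi_i$ be as in \S\ref{ss:main}, and assume that the datum $\chi$ of $\pi$ is regular. For $\varphi\in\mathrm{Ind}_{P(\A)}^{G(\A)}\pi$, the Eisenstein series $E(\varphi)=E(\cdot,\varphi,0)$ lies in $\cT_\chi([G])$.

Let $S$ be a finite set of places, containing the archimedean ones, outside which $\psi$, $\pi$ and $\varphi$ are unramified. We require that $\Phi=\Phi_S\Phi^S$, with $\Phi^S$ the characteristic function of the integral vectors. The Tamagawa measure of $G_n\times G_n$ is $(\Delta^{S,*}_{G_n\times G_n})^{-1}\rd h_S\rd h^S$. Here $\mathrm dh_S$ is the product of the local Tamagawa measures, and $\mathrm dh^S$ gives volume one to the integral points \cite[\S2.3]{BCZ}.

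For $i\in J_1(\pi)$, let $\pi^i=\boxtimes_{j\neq i}\pi_j$, a representation of a standard Levi subgroup $M^i\subset G_{2n}$. We realize $\Pi_i$ as the representation induced from $\pi^i$. Let $w_i$ be the permutation that moves block $i$ to the front and keeps the order of the others, so $w_i\pi=\eta_i\boxtimes\pi^i$. The normalized intertwining operator $\mathcal N(w_i)$ is related to the standard one by $\mathcal M(w_i)=r_i\,\mathcal N(w_i)$, where
\begin{equation}\label{eq:ri}
r_i=\frac{L(s,w_i\pi,\fn)}{L(s,\pi,\fn)}\bigg|_{s=1}=\prod_{j<i}\frac{L(1,\pi_j^\vee\otimes\eta_i)}{L(1,\pi_j\otimes\eta_i^{-1})}.
\end{equation}
This number is finite and nonzero by (R1) and Fact \ref{f:Eis}(3) below. Define $\varphi_i\in\Pi_i$ by
\[
\int_{K^1}(\mathcal N(w_i)\varphi)(\diag(a,g)\kappa)\rd\kappa=\delta_Q^{1/2}(a,g)\,\eta_i(a)\,\varphi_i(g),\qquad(a,g)\in M(\A).
\]
The integrand depends only on the $S$-component of $\kappa$, and $\varphi_i$ is unramified outside $S$.

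The Whittaker coefficient of $\varphi_i$ along $M^i\cap N_{2n}$ factors as $W_{\varphi_i,S}^{M^i}W_{\varphi_i}^{M^i,S}$, with the second factor spherical and equal to $1$ at the identity. Let $W_{i,S}$ be the Jacquet integral of the first factor. It is a Whittaker function on $G_{2n}(F_S)$. For $\re s_1$ and $\re s_2$ large, put
\[
\tilde Z_{i,S}(s_1,s_2)=\int_{(N_n(F_S)\bs G_n(F_S))^2}W_{i,S}(\iota(x,y))\eta_i^{-1}(\det x)\Phi_S(e_ny)|x|^{s_1}|y|^{s_2+\frac12}\rd x\rd y.
\]
This is the integral $\tilde Z_{i,S}(\varphi_S,\Phi_S,s_1,s_2)$ of \cite[\S5.4]{Li}, with the average over the compact group taken first. For the local theory of such integrals, which we do not need, see \cite{Mat,JLS}. Finally, put
\[
\Lambda_i(s_1,s_2)=L^S(s_1+\tfrac12,\Pi_i\otimes\eta_i^{-1})\,L^S(s_1+s_2+\tfrac12,\Pi_i,\wedge^2\otimes\eta_i^{-1})\,\tilde Z_{i,S}(s_1,s_2).
\]

\begin{thm}\label{thm:main}
If $L(s,\pi,\fn)$ has a pole at $s=1$, then $\cP^*(E(\varphi),\Phi)=0$. Otherwise each $\Lambda_i$ extends to an entire function on $\mathbb C^2$, and
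\begin{multline}\label{eq:main}
\cP^*(E(\varphi),\Phi)=(\Delta^{S,*}_{G_n\times G_n})^{-1}L(1,\pi,\fn)^{-1}\sum_{i\in J_1(\pi)}L_S(1,w_i\pi,\fn)\,L^S(1,\Pi_i^\vee\otimes\eta_i)\\
\times L^S(1,\Pi_i\otimes\eta_i^{-1})\,L^S(\tfrac12,\Pi_i,\wedge^2\otimes\eta_i^{-1})\,\tilde Z_{i,S}(\tfrac12,-\tfrac12),
\end{multline}
where the product on the second line is the value $\Lambda_i(\frac12,-\frac12)$.
\end{thm}

\subsection{Euler decomposition and proof of Theorem \ref{thm:main}}

We use the following classical results.

\begin{fact}\label{f:Eis}
\begin{itemize}
\item[(1)] \textup{(Langlands; \cite[\S II.1.7]{MW}, \cite{Lap}.)} Cuspidal Eisenstein series and intertwining operators are holomorphic on the unitary axis, and
\[
E(\varphi)_Q=\sum_{i\in J_1(\pi)}E^Q(\mathcal M(w_i)\varphi),
\]
where $E^Q$ denotes the Eisenstein series formed on $M$.
\item[(2)] \textup{(\cite[\S4]{Sha}.)} The Whittaker coefficient of the Eisenstein series $E(\varphi_i)$ on $G_{2n}$ is
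\[
L^S(1,\pi^i,\fn)^{-1}\,W_{i,S}\prod_{v\notin S}W_v^\circ,
\]
where $W_v^\circ$ is the spherical Whittaker function of $\Pi_{i,v}$ with $W_v^\circ(1)=1$.
\item[(3)] \textup{(\cite{JS81,Sha}.)} For unitary cuspidal $\sigma$ and $\sigma'$, the complete and partial functions $L(s,\sigma\times\sigma'^\vee)$ have a pole at $s=1$ if $\sigma\simeq\sigma'$. Otherwise they are finite and nonzero there.
\end{itemize}
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $(a,g)\in M(\A)$ put $\mathcal E_i(a,g)=\delta_Q^{1/2}(a,g)\eta_i(a)E(\varphi_i)(g)$. Only the datum of $\eta_i\boxtimes\pi^i$ can occur in $\mathcal E_i$, so $\mathcal E_i\in\cT_\reg([M])$. By Fact \ref{f:Eis}(1), $E(\varphi)^\natural=\sum_ir_i\mathcal E_i$. Hence \eqref{eq:Pstar} gives
\begin{equation}\label{eq:sum}
\cP^*(E(\varphi),\Phi)=\sum_{i\in J_1(\pi)}r_i\,Z^*(\mathcal E_i,\Phi,(n+1,0)).
\end{equation}

Suppose that $L(s,\pi,\fn)$ has a pole at $s=1$. Then $\pi_j\simeq\pi_k$ for some $j\neq k$. By (R1), neither index lies in $J_1(\pi)$, so every $L^S(s,\pi^i,\fn)$ also has a pole at $s=1$. Thus $V_{\mathcal E_i}=0$ by Fact \ref{f:Eis}(2), and every term of \eqref{eq:sum} vanishes by Theorem \ref{thm:M}(2).

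Suppose now that there is no pole, so that each $L^S(1,\pi^i,\fn)$ is finite and nonzero. We have $\delta_Q^{1/2}(\nu(x,y))=|x|^{-n-1/2}|y|^{-1/2}$. Let $\re s_1$ and $\re s_2$ be large. By Theorem \ref{thm:M}(2), the value $Z^*(\mathcal E_i,\Phi,(s_1+n+\frac12,s_2+\frac12))$ is the absolutely convergent integral
\[
\int_{(N_n(\A)\bs G_n(\A))^2}W_{E(\varphi_i)}(\iota(x,y))\eta_i^{-1}(\det x)\Phi(e_ny)|x|^{s_1}|y|^{s_2+\frac12}\rd x\rd y,
\]
where $W_{E(\varphi_i)}$ is the Whittaker coefficient. By Fact \ref{f:Eis}(2), this integral is an Euler product.

We recall the computation of its factor at $v\notin S$ from \cite{BF}. Let $\varpi$ be a uniformizer, let $q_v=|\varpi|_v^{-1}$, and let $\alpha=(\alpha_1,\dots,\alpha_{2n})$ be the Satake parameter of $\Pi_{i,v}$. Write $\delta_r$ for the modulus character of the Borel subgroup of $G_r$. By Shintani's formula \cite{Shi}, $W_v^\circ(\varpi^\mu)$ vanishes unless $\mu$ is dominant, and it then equals $\delta_{2n}^{1/2}(\varpi^\mu)$ times the Schur function $\mathsf s_\mu(\alpha)$. The function $\Phi_v$ imposes $\mu_{2n}\geq0$. For diagonal $x$ and $y$ we have $\delta_{2n}^{1/2}(\iota(x,y))=\delta_n(x)\delta_n(y)|x|^{1/2}|y|^{-1/2}$. With $X=\eta_{i,v}(\varpi)^{-1}q_v^{-s_1-1/2}$ and $Y=q_v^{-s_2}$, the local factor is therefore
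\[
\sum_{\mu_1\geq\dots\geq\mu_{2n}\geq0}\mathsf s_\mu(\alpha)X^{\mu_1+\mu_3+\cdots}Y^{\mu_2+\mu_4+\cdots}=\prod_j(1-X\alpha_j)^{-1}\prod_{j<k}(1-XY\alpha_j\alpha_k)^{-1},
\]
by Littlewood's identity \cite[\S I.5, Examples]{Mac}. Consequently
\[
Z^*(\mathcal E_i,\Phi,(s_1+n+\tfrac12,s_2+\tfrac12))=(\Delta^{S,*}_{G_n\times G_n})^{-1}L^S(1,\pi^i,\fn)^{-1}\Lambda_i(s_1,s_2).
\]
The left side is entire, so $\Lambda_i$ extends to an entire function. At $(s_1,s_2)=(\frac12,-\frac12)$, the left side is the value of $Z^*$ that appears in \eqref{eq:sum}.

Finally, $L(s,w_i\pi,\fn)=L(s,\Pi_i^\vee\otimes\eta_i)L(s,\pi^i,\fn)$, place by place. So \eqref{eq:ri} gives
\[
r_i\,L^S(1,\pi^i,\fn)^{-1}=L(1,\pi,\fn)^{-1}\,L_S(1,w_i\pi,\fn)\,L^S(1,\Pi_i^\vee\otimes\eta_i).
\]
Substituting the last two formulas into \eqref{eq:sum} yields \eqref{eq:main}.
\end{proof}

\end{document}
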